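\documentclass[11pt, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[hidelinks]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}

\title[Networks of geometrically exact beams: a short proof]{Networks of geometrically exact beams: a short proof of well-posedness and stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rodriguez proved that a star-shaped network of geometrically exact beams, with velocity feedback at every external node, is locally exponentially stable in $H^1$ and $H^2$. We give a short proof of this theorem, including existence and uniqueness of the solution. Gronwall's inequality in the space variable gives the decay of the linearized network, and one contraction argument then produces the nonlinear solution together with its decay. No Riemann invariants, Lyapunov weights or existence theorems for hyperbolic systems are needed. The proof requires only $C^1$ coefficients, applies to every tree, and allows one external node to be uncontrolled, which answers a question of Rodriguez.
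\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Geometrically exact beam models describe slender elastic bodies whose displacements and rotations may be large. In the intrinsic formulation of Hodges \cite{Hodges}, the unknown $y(x,t)\in\R^{12}$ collects the velocities and the internal forces and moments, and it solves a semilinear hyperbolic system
\[
\partial_t y + A(x)\partial_x y + \overline{B}(x) y = \overline{g}(x,y).
\]
The matrix $\overline B$ is not small, and $\overline g$ is quadratic in $y$.

Rodriguez \cite{R} studied trees of such beams with rigid joints. She proved local well-posedness for all trees \cite[Thm.~2.2]{R}, and local exponential stability for stars with a feedback at every external node \cite[Thm.~2.4]{R}. Her proof diagonalizes the system, solves for the outgoing characteristics at each joint, and merges the beams into one system, to which the nonlinear existence theorems of Bastin and Coron \cite{BC16,BC17} apply. It then constructs a weighted Lyapunov functional subject to interior and nodal matrix inequalities. It concludes with density and continuation arguments from \cite{BC16,BC17}.

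\subsection{Our contributions}

We replace these steps by two observations.
\begin{itemize}
\item For the linearized network, the time integral of the energy density is bounded at the controlled ends, by dissipation. The bound passes along each beam by Gronwall's inequality, and through each joint by the nodal conditions. This forces exponential decay (Lemma~\ref{lem:decay}).
\item The quadratic term is bounded on a space defined by time derivatives, and these preserve the nodal conditions. Thus one fixed point gives existence and decay together, in $H^1$ and in $H^2$ (Lemma~\ref{lem:fixed}).
\end{itemize}
Apart from elementary analysis, we quote only two textbook facts about abstract semigroups: the Lumer--Phillips theorem and Duhamel's formula. The techniques are classical, and their sources are given in Subsection~\ref{subsec:art}.

The argument also gives more than \cite{R}, with no extra work. The coefficients need only be $C^1$, nothing is assumed about their eigenvectors, the tree is arbitrary, and one external node may be free or clamped. Whether one control can be removed was left open in \cite[Sec.~6]{R}.

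\subsection{Outline}
Section~\ref{sec:model} contains the model and the two theorems. Well-posedness is proved in Section~\ref{sec:wp} and stabilization in Section~\ref{sec:stab}.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the Euclidean inner product and norm, and $\mathbb{I}_d$ for the identity matrix. For $u\in\R^3$, the matrix of $\zeta\mapsto u\times\zeta$ is $\widehat u$. The $j$-th time derivative of $f$ is $f^{(j)}$. The letter $c$ denotes positive constants that depend only on the network and may change from line to line.

\section{The model and main results}\label{sec:model}

\subsection{The model}

Consider a tree with edges $i\in\cI=\{1,\dots,N\}$ and nodes $0,\dots,N$. The \emph{root} $0$ lies on edge $1$ only. Edge $i$ is an interval $[0,\ell_i]$, oriented away from the root and ending at node $i$. For $n\geq1$, let $\cI_n$ be the set of edges that start at node $n$. This node is a \emph{leaf} if $\cI_n=\emptyset$, and is \emph{multiple} otherwise. The root and the leaves are the \emph{simple}, or external, nodes.

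Beam $i$ has mass, flexibility and curvature-twist matrices $\mathbf M_i,\mathbf C_i,\mathbf E_i\in C^1([0,\ell_i];\R^{6\times6})$. The first two are symmetric and positive definite. Put
\[
Q_i=\begin{bmatrix}\mathbf M_i&0\\0&\mathbf C_i\end{bmatrix},\qquad
J=\begin{bmatrix}0&\mathbb I_6\\ \mathbb I_6&0\end{bmatrix},\qquad
P_i=\begin{bmatrix}0&\mathbf E_i\\-\mathbf E_i^\intercal&0\end{bmatrix}.
\]
The state $y_i=(v_i,z_i)\in\R^6\times\R^6$ consists of the velocities $v_i$ and the internal forces and moments $z_i$. It satisfies
\begin{equation}\label{eq:pde}
\partial_t y_i=Q_i^{-1}(J\partial_x y_i+P_iy_i)+\overline g_i(x,y_i),\qquad y_i(\cdot,0)=y_i^0,\qquad i\in\cI,
\end{equation}
where, for $u=(u_1,u_2,u_3,u_4)\in(\R^3)^4$,
\[
\overline g_i(x,u)=-Q_i(x)^{-1}
\begin{bmatrix}
\widehat u_2&0&0&\widehat u_3\\
\widehat u_1&\widehat u_2&\widehat u_3&\widehat u_4\\
0&0&\widehat u_2&\widehat u_1\\
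0&0&0&\widehat u_2
\end{bmatrix}Q_i(x)u.
\]
The proofs use only that $\overline g_i(x,u)=b_i(x;u,u)$, where $b_i(x;\cdot,\cdot)$ is symmetric and bilinear with $C^1$ coefficients. At every time we impose the nodal conditions
\begin{equation}\label{eq:nodes}
\begin{dcases}
v_n(\ell_n)=O_iv_i(0), & 1\le n\le N,\ i\in\cI_n,\\
z_n(\ell_n)=\sum_{i\in\cI_n}O_iz_i(0)-K_nv_n(\ell_n), & 1\le n\le N,\\
z_1(0)=K_0v_1(0).
\end{dcases}
\end{equation}
The $6\times6$ matrices $O_i$ are orthogonal, and the feedback matrices $K_n$ are symmetric and positive semi-definite. A simple node may instead be \emph{clamped}. Its condition is then that the velocity vanishes, and we set $K_n=0$.

This is the system of \cite[Sec.~2.1]{R}. In the notation used there,
\[
A_i=-Q_i^{-1}J,\qquad \overline B_i=-Q_i^{-1}P_i,\qquad O_i=\overline R_n(\ell_n)^\intercal\,\overline R_i(0)\quad (i\in\cI_n).
\]

\subsection{Main results}

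Let $\bH^j=\prod_{i\in\cI}H^j(0,\ell_i;\R^{12})$, with norm $\|\cdot\|_j$. On $\bL^2=\bH^0$ we use the energy inner product
\[
(u,w)_0=\sum_{i\in\cI}\int_0^{\ell_i}\langle Q_iu_i,w_i\rangle\,dx,
\]
whose norm $\|\cdot\|_0$ is equivalent to the usual one. Define, edge by edge,
\[
(\cA u)_i=Q_i^{-1}(J\partial_xu_i+P_iu_i),\qquad b(u,w)_i=b_i(\cdot\,;u_i,w_i).
\]
Let $\cD$ be the closed subspace of $\bH^1$ on which the nodal conditions hold.

For $k\in\{1,2\}$ and a time interval $I$ starting at $0$, a \emph{solution} in $C^0(I;\bH^k)$ is a function in this space that takes values in $\cD$, has $y(0)=y^0$, and satisfies $\partial_ty=\cA y+b(y,y)$ in the sense of distributions. By the equation, it also lies in $C^1(I;\bH^{k-1})$.

\begin{definition}
A datum $y^0\in\bH^1$ is \emph{compatible of order $0$} if $y^0\in\cD$. A datum $y^0\in\bH^2$ is \emph{compatible of order $1$} if both $y^0$ and $y^1:=\cA y^0+b(y^0,y^0)$ lie in $\cD$.
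\end{definition}

\begin{theorem}[Well-posedness]\label{thm:wp}
Let $k\in\{1,2\}$. There is $\delta_0>0$ with the following property. If $y^0\in\bH^k$ is compatible of order $k-1$ and $\|y^0\|_k\le\delta_0$, then \eqref{eq:pde}--\eqref{eq:nodes} has a unique maximal solution $y\in C^0([0,T);\bH^k)$, where $T\in(0,\infty]$. If $\|y(t)\|_k\le\delta_0$ on $[0,T)$, then $T=\infty$.
\end{theorem}

\begin{definition}
The zero state is \emph{locally $\bH^k$ exponentially stable} if there are $\varepsilon,\beta>0$ and $\eta\geq1$ such that every $y^0\in\bH^k$ that is compatible of order $k-1$, with $\|y^0\|_k\le\varepsilon$, gives rise to a unique solution $y\in C^0([0,\infty);\bH^k)$, and at all times
\begin{equation}\label{eq:stable}
\|y(t)\|_k\le\eta e^{-\beta t}\|y^0\|_k.
\end{equation}
\end{definition}

\begin{theorem}[Stabilization]\label{thm:stab}
Let $k\in\{1,2\}$. If $K_n$ is positive definite at every leaf $n$, then the zero state of \eqref{eq:pde}--\eqref{eq:nodes} is locally $\bH^k$ exponentially stable.
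\end{theorem}

\begin{remark}
Theorem~2.4 of \cite{R} is the case in which node $1$ is the only multiple node, $K_1=0$, and $K_0$ is also positive definite. Both theorems in \cite{R} further assume that $\mathbf E_i\in C^k$, that $\mathbf M_i,\mathbf C_i\in C^{k+1}$, and that $\mathbf C_i^{-1/2}\mathbf M_i^{-1}\mathbf C_i^{-1/2}$ has an orthogonal diagonalization of class $C^{k+1}$.
\end{remark}

\subsection{Brief state of the art}\label{subsec:art}

The stabilization of a single intrinsic beam is due to Rodriguez and Leugering \cite{RL}. That paper, the network paper \cite{R}, and the later works \cite{Artola,Thesis} all use quadratic Lyapunov functionals. We know of no earlier proof of Theorem~\ref{thm:stab} for a branching network with an uncontrolled root.

The linear theory is well developed, and we claim no new technique for it. That dissipative boundary conditions suffice to generate a semigroup was shown for port-Hamiltonian systems by Le Gorrec, Zwart and Maschke \cite{LZM}, and for networks of them by Augner \cite{AugNet}. The proof of Lemma~\ref{lem:decay} is a sideways energy estimate, in the line of Rauch and Taylor \cite{RT}, Cox and Zuazua \cite{CZ}, and Villegas, Zwart, Le Gorrec and Maschke \cite{VZLM}; see also \cite[Lemma~9.1.2]{JZ}. We integrate over a fixed time window, which brings the argument close to the multiplier proof in \cite{AugNL}. The cross term $2\langle\mathbf M_iv_i,\mathbf C_iz_i\rangle$ that appears in \eqref{eq:side} is one of those proposed in \cite[Sec.~5.1]{R}. Passing estimates from the leaves to the root is standard for trees of strings \cite{LLS,DZ}. For the stability of linear port-Hamiltonian networks, see \cite{AugNet} and the energy methods of Roschkowski and Gernandt \cite{RG}.

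In the nonlinear step, the contraction in an exponentially weighted norm is the classical Lyapunov--Perron argument. Measuring regularity by time derivatives is also standard, and is done in \cite{BC16,R}.

\section{The linearized network and Proof of Theorem \ref{thm:wp}}\label{sec:wp}

For $j\in\{0,1\}$, the operator $\cA\colon\bH^{j+1}\to\bH^j$ is bounded, and for $u\in\bH^1$ we have
\begin{align}
\|u\|_{j+1}&\le c\big(\|\cA u\|_j+\|u\|_j\big) &&\text{if }\cA u\in\bH^j,\label{eq:ell}\\
\|b(u,w)\|_j&\le c\|u\|_1\|w\|_j &&\text{if }w\in\bH^j.\label{eq:prod}
\end{align}
The first bound, which includes the assertion $u\in\bH^{j+1}$, follows from $\partial_xu_i=J(Q_i(\cA u)_i-P_iu_i)$. The second follows from the embedding $H^1\subset L^\infty$.

\subsection{The semigroup}

We use the following two facts \cite[Thm.~1.4.3 and Cor.~4.2.5]{Pazy}.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} Let $\cA$ be a linear operator on a Hilbert space $X$, with dense domain $\cD$. If $(\cA u,u)_X\le0$ on $\cD$ and $1-\cA$ maps $\cD$ onto $X$, then $\cA$ generates a strongly continuous semigroup of contractions $S(t)$.
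\item\label{S2} In that case, put $U(a,f)(t)=S(t)a+\int_0^tS(t-s)f(s)\,ds$. If $a\in\cD$ and $f\in C^1(I;X)$, then $y=U(a,f)$ lies in $C^1(I;X)$, takes values in $\cD$, and satisfies
\[
\partial_ty=\cA y+f=U\big(\cA a+f(0),\partial_tf\big).
\]
\end{enumerate}
The last equality comes from differentiating $S(t)a+\int_0^tS(s)f(t-s)\,ds$. In our setting $X=\bL^2$, and \eqref{eq:ell} shows that $y$ in \ref{S2} also lies in $C^0(I;\bH^1)$.

\begin{lemma}\label{lem:gen}
For $y=(v,z)\in\cD$, let $\nu_0=v_1(0)$ and $\nu_n=v_n(\ell_n)$, $n\geq1$. Then
\begin{equation}\label{eq:diss}
(\cA y,y)_0=-\sum_{n=0}^N\langle K_n\nu_n,\nu_n\rangle\le0.
\end{equation}
The operator $\cA$ with domain $\cD$ generates a contraction semigroup $S(t)$ on $\bL^2$.
\end{lemma}

\begin{proof}
Since $P_i$ is skew-symmetric, $\langle J\partial_xy_i+P_iy_i,y_i\rangle=\partial_x\langle v_i,z_i\rangle$. For $i\in\cI_n$ we have $\langle v_i(0),z_i(0)\rangle=\langle\nu_n,O_iz_i(0)\rangle$, because $O_i$ is orthogonal. Grouping the boundary terms by nodes gives
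\[
(\cA y,y)_0=-\langle\nu_0,z_1(0)\rangle+\sum_{n=1}^N\Big\langle\nu_n,\ z_n(\ell_n)-\sum_{i\in\cI_n}O_iz_i(0)\Big\rangle,
\]
and \eqref{eq:diss} follows from \eqref{eq:nodes}. A clamped node contributes zero.

The space $\cD$ contains the test functions, so it is dense in $\bL^2$. For $f\in\bL^2$, the equation $y-\cA y=f$ is the linear ODE $\partial_xy_i=J(Q_i-P_i)y_i-JQ_if_i$ on each edge. Its solutions in $\bH^1$ form an affine space of dimension $12N$. The nodal conditions are $6(N-1)+6N+6=12N$ linear equations on this space. This square system is solvable, because for $f=0$ any solution has $\|y\|_0^2=(\cA y,y)_0\le0$ and so vanishes. Now apply \ref{S1}.
\end{proof}

\subsection{A fixed point and Proof of Theorem \ref{thm:wp}}

The next lemma serves for both theorems.

\begin{lemma}\label{lem:fixed}
Let $k\in\{1,2\}$. Suppose that either $I=[0,1]$ and $\beta=0$, or $I=[0,\infty)$ and $\beta>0$. Suppose also that $\|S(t)\|\le ce^{-\beta t}$ on $I$. Then there are $\varepsilon>0$ and $\eta\geq1$ such that every $y^0\in\bH^k$ that is compatible of order $k-1$, with $\|y^0\|_k\le\varepsilon$, gives rise to a solution $y\in C^0(I;\bH^k)$ satisfying \eqref{eq:stable} on $I$.
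\end{lemma}

\begin{proof}
Let $\cY$ be the Banach space of those $u\in C^{k-1}(I;\bH^1)\cap C^k(I;\bL^2)$ for which
\[
\|u\|_\cY=\sup_{t\in I}e^{\beta t}\Big(\sum_{j<k}\|u^{(j)}(t)\|_1+\|u^{(k)}(t)\|_0\Big)<\infty.
\]

\emph{Step 1: a bilinear estimate.} Let $u,w\in\cY$ and $f=b(u,w)$. In each term of Leibniz's formula for $f^{(j)}$, $j\le k$, some factor carries fewer than $k$ derivatives and is therefore continuous with values in $\bH^1$. By \eqref{eq:prod}, which also justifies the differentiation, $f\in C^k(I;\bL^2)$ and
\[
\|f^{(j)}(t)\|_0\le ce^{-2\beta t}\|u\|_\cY\|w\|_\cY,\qquad 0\le j\le k.
\]
Suppose that $a_j\in\cD$ and $a_{j+1}=\cA a_j+f^{(j)}(0)$ for $0\le j<k$. Applying \ref{S2} $k$ times to $y=U(a_0,f)$ gives
\[
y^{(j)}=U(a_j,f^{(j)})\quad(j\le k),\qquad \cA y^{(j)}=y^{(j+1)}-f^{(j)}\quad(j<k).
\]
By the first identity,
\[
e^{\beta t}\|y^{(j)}(t)\|_0\le c\|a_j\|_0+c\|u\|_\cY\|w\|_\cY\int_Ie^{-\beta s}\,ds,\qquad j\le k,
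\]
and the integral is finite in both cases. The second identity and \eqref{eq:ell} then control $y^{(j)}$ in $\bH^1$ for $j<k$. Since $\|a_k\|_0\le c\|a_{k-1}\|_1+\|f^{(k-1)}(0)\|_0$, we conclude that $y\in\cY$ and
\begin{equation}\label{eq:bilinear}
\|U(a_0,b(u,w))\|_\cY\le c\sum_{j<k}\|a_j\|_1+c\|u\|_\cY\|w\|_\cY.
\end{equation}

\emph{Step 2: contraction.} Let $y^0$ be compatible of order $k-1$, with $\|y^0\|_k\le1$. For $u\in\cY$ with $u(0)=y^0$, put $\Gamma(u)=U(y^0,b(u,u))$. Here $a_0=y^0$ and $a_1=\cA y^0+b(y^0,y^0)$. So the hypothesis of Step~1 is exactly the compatibility of $y^0$, and $\sum_{j<k}\|a_j\|_1\le c\|y^0\|_k$. If also $w\in\cY$ and $w(0)=y^0$, then
\[
\Gamma(u)-\Gamma(w)=U\big(0,b(u+w,u-w)\big),
\]
for which $a_0=a_1=0$. Thus \eqref{eq:bilinear} gives a constant $c_0\geq1$ such that
\[
\|\Gamma(u)\|_\cY\le c_0\big(\|y^0\|_k+\|u\|_\cY^2\big),\qquad
\|\Gamma(u)-\Gamma(w)\|_\cY\le c_0\|u+w\|_\cY\|u-w\|_\cY.
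\]
Enlarge $c_0$ so that $t\mapsto e^{-\beta t}y^0$ has norm at most $c_0\|y^0\|_k$ in $\cY$. Suppose that $\|y^0\|_k\le\varepsilon:=1/(8c_0^2)$, and let $r=2c_0\|y^0\|_k$, so that $c_0r\le1/4$. The set
\[
\{u\in\cY:\ u(0)=y^0,\ \|u\|_\cY\le r\}
\]
is closed and nonempty, and $\Gamma$ maps it into itself with Lipschitz constant at most $1/2$. By \ref{S2}, the fixed point $y$ is a solution, and $\|y(t)\|_1\le re^{-\beta t}$. This settles $k=1$.

If $k=2$, then by \eqref{eq:prod} the function $\cA y=\partial_ty-b(y,y)$ lies in $C^0(I;\bH^1)$, and $\|\cA y(t)\|_1\le cre^{-\beta t}$. Now \eqref{eq:ell} gives $y\in C^0(I;\bH^2)$ and $\|y(t)\|_2\le cre^{-\beta t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Let $y,\tilde y$ be solutions with the same datum, of any size and on any interval. Their difference $d$ takes values in $\cD$, so \eqref{eq:diss} and \eqref{eq:prod} give
\[
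\frac12\frac{d}{dt}\|d\|_0^2=(\cA d,d)_0+\big(b(y+\tilde y,d),d\big)_0\le c\|y+\tilde y\|_1\|d\|_0^2.
\]
By Gronwall's inequality, $y=\tilde y$.

Lemma~\ref{lem:fixed} applies with $I=[0,1]$ and $\beta=0$, and we take $\delta_0=\varepsilon$. Together with uniqueness, it yields a maximal solution on some $[0,T)$ with $T\geq1$. Every $y(t)$ is compatible of order $k-1$. Indeed $y(t)\in\cD$, and if $k=2$, then $\partial_ty(t)\in\cD$ as well, because $y\in C^1([0,T);\bH^1)$ and $\cD$ is closed. If $T<\infty$ and $\|y(t)\|_k\le\delta_0$ on $[0,T)$, we can therefore restart at time $T-\frac12$ and extend $y$ up to $T+\frac12$. This contradicts maximality.
\end{proof}

\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

It remains to show that the linear semigroup decays. We do so by bounding the time integral of the energy, working from the leaves to the root.

\begin{lemma}\label{lem:decay}
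If $K_n$ is positive definite at every leaf $n$, then there is $\beta>0$ such that $\|S(t)\|\le e^{1-\beta t}$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $y^0\in\cD$ with $\|y^0\|_0\le1$, and let $y(t)=S(t)y^0$. Then $\|y(t)\|_0\le1$ for all $t$. For $T>0$ put
\[
F_i(x)=\int_0^T\langle Q_i(x)y_i(x,t),y_i(x,t)\rangle\,dt.
\]
Since $y\in C^0([0,T];\bH^1)\cap C^1([0,T];\bL^2)$, each $y_i$ is continuous on $[0,\ell_i]\times[0,T]$ and has square integrable first derivatives. Hence $F_i$ is absolutely continuous and may be differentiated under the integral. All constants below are independent of $T$ and $y^0$.

\emph{Step 1: at a leaf $n$.} By \eqref{eq:diss},
\[
2\int_0^T\langle K_n\nu_n,\nu_n\rangle\,dt\le\|y^0\|_0^2-\|y(T)\|_0^2\le1.
\]
Since $K_n$ is positive definite and $y_n(\ell_n,\cdot)=(\nu_n,-K_n\nu_n)$, we get
\begin{equation}\label{eq:leaf}
F_n(\ell_n)\le c.
\end{equation}

\emph{Step 2: along a beam $i$.} The linear equation reads $\partial_xy_i=JQ_i\partial_ty_i-JP_iy_i$. As $J$ and $Q_i$ are symmetric,
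\begin{equation}\label{eq:side}
\partial_x\langle Q_iy_i,y_i\rangle=\partial_t\langle JQ_iy_i,Q_iy_i\rangle+\big\langle(\partial_xQ_i-2Q_iJP_i)y_i,y_i\big\rangle.
\end{equation}
Integrating over $t\in[0,T]$ gives, for almost every $x$,
\[
|F_i'(x)|\le cF_i(x)+c|y_i(x,0)|^2+c|y_i(x,T)|^2.
\]
The integral of the last two terms over $[0,\ell_i]$ is at most $c$. Gronwall's inequality, started at $x=\ell_i$, yields
\begin{equation}\label{eq:beam}
\max_{[0,\ell_i]}F_i\le c\big(F_i(\ell_i)+1\big).
\end{equation}

\emph{Step 3: through a multiple node $n$.} The first two lines of \eqref{eq:nodes} express $y_n(\ell_n,t)$ as a fixed linear function of the values $y_i(0,t)$, $i\in\cI_n$. Hence
\begin{equation}\label{eq:joint}
F_n(\ell_n)\le c\sum_{i\in\cI_n}F_i(0).
\end{equation}

\emph{Step 4: conclusion.} By \eqref{eq:leaf}, \eqref{eq:beam}, \eqref{eq:joint} and induction from the leaves to the root, $F_i\le c$ on every edge. Since $\|y(t)\|_0$ is nonincreasing,
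\[
T\|y(T)\|_0^2\le\int_0^T\|y(t)\|_0^2\,dt=\sum_{i\in\cI}\int_0^{\ell_i}F_i(x)\,dx\le c.
\]
As $\cD$ is dense, $\|S(T)\|^2\le c/T$. Fix $T$ with $\|S(T)\|\le e^{-1}$. Then $\|S(t)\|\le e^{-\lfloor t/T\rfloor}\le e^{1-t/T}$, and we take $\beta=1/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
By Lemma~\ref{lem:decay}, Lemma~\ref{lem:fixed} applies with $I=[0,\infty)$. It gives a global solution satisfying \eqref{eq:stable}. Uniqueness was shown in the proof of Theorem~\ref{thm:wp}.
\end{proof}

\section{Conclusion}

The stabilization theorem rests on the two identities \eqref{eq:diss} and \eqref{eq:side} and on one fixed point. The lower order terms, however large, only affect the constant in Gronwall's inequality. No sign condition is needed at the joints beyond \eqref{eq:diss}, because any finite constant will do in \eqref{eq:joint}. The induction ends at the root, which is why the root needs no control.

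In general a second control cannot be removed. Take a star of three straight, untwisted beams with diagonal $\mathbf C_i$. For such beams $\mathbf E_i=\left[\begin{smallmatrix}0&0\\ \widehat e_1&0\end{smallmatrix}\right]$, where $e_1=(1,0,0)^\intercal$. Let beams $1$ and $2$ be aligned, so that $O_2=\mathbb I_6$, and clamp nodes $0$ and $2$. For every $\tau\in\R$, the uniform tension $y_1=y_2=(0,0,\tau e_1,0)$, $y_3=0$ is a steady state, whatever the feedback at nodes $1$ and $3$. Hence the zero state is not asymptotically stable.

\end{document}
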